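\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\lk}{\mathop{\rm lk}}
\newcommand{\qed}{\hfill\mbox{$QED$}\vspace{\baselineskip}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Counting faces of cubical spheres with simple zones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $g$-theorem characterizes the $f$-vectors of simplicial polytopes by linear
equations, linear inequalities, and Macaulay's nonlinear growth condition. We find
the cubical counterpart of the growth condition, and with it an asymptotically
complete cubical $g$-theorem, for spheres in which no two edges of a zone share a
vertex. This class contains every sphere which is a subcomplex of a cube. Its face
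numbers are even, Adin's cubical $g$-vector is nonnegative, and
$i\,g_{i+1}\le g_i(\log_2 g_i+O(\log\log g_i))$. Conversely, every even solution
of the Dehn--Sommerville equations whose $g_i$ are large and satisfy
$i\,g_{i+1}\le g_i(\log_2 g_i-C\log\log g_i)$ is the $f$-vector of a convex
cubical polytope in the class. Only a vanishing proportion of the candidate vectors
is left undecided. We also prove Kalai's cubical upper bound conjecture, which is
false for general cubical spheres, for all spheres in the class.
\end{abstract}

\section{Introduction}

Stanley \cite{S} and Billera and Lee \cite{BL} determined the $f$-vectors of
simplicial polytopes. Their answer has three parts: the Dehn--Sommerville
equations, the nonnegativity of the $g$-vector, and a bound on each $g_{i+1}$ in
terms of $g_i$. The search for a cubical version of this theorem motivated the work
of Babson and Chan \cite{BC} on parity, and it is our subject as well.

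The linear side of the problem has received most of the attention. Adin \cite{A}
defined a cubical $g$-vector $(g_1,\dots,g_{\lfloor d/2\rfloor})$ and asked whether
it is nonnegative. For cubical $d$-polytopes this is known for $g_1$ by Blind and
Blind \cite{BB}, for $g_{(d-1)/2}$ with $d$ odd by Klee \cite{K}, and for $g_2$ by
the recent proof of Folkerts \cite{F} of a conjecture of Jockusch \cite{J}. Adin,
Kalmanovich and Nevo \cite{AKN} showed that no other homogeneous linear
inequalities can hold, proving half of a conjecture of Babson, Billera and Chan
\cite{BBC}.

On the nonlinear side, we know of no earlier analogue of the third part of the
$g$-theorem. Kalai conjectured that neighborly cubical spheres maximize all face
numbers among cubical spheres with $2^m$ vertices, and a special case was proved in
\cite{BBC}. Joswig and Ziegler \cite{JZ} found a counterexample, and Avvakumov and
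Hubard \cite{AH} showed that even the predicted order of growth is wrong.

We treat all three parts for one class of spheres. A {\em zone} is a class of edges
under the equivalence relation generated by being opposite in a square. The zones
correspond to the components of the derivative complex of \cite{BC}. A complex has
{\em simple zones} if two edges with a common vertex never lie in the same zone. In
the language of \cite{HW}, no hyperplane crosses or osculates itself. Examples are
cubical zonotopes, stacked cubical polytopes, the neighborly cubical polytopes of
\cite{JZ}, the polytopes of \cite{AKN}, and all subcomplexes of cubes.

Our main result, Theorem \ref{main}, says that the face numbers of a cubical sphere
with simple zones are even, that its $g$-vector is nonnegative, and that
$$ i\,g_{i+1}\ \le\ g_i\,\bigl(2+\log_2(g_i+g_{i+1})\bigr), $$
where $g_1$ is to be replaced by $f_0$. It also says that these conditions are
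nearly sufficient, and that the realizations can be taken convex. Thus the growth
which Macaulay's bound allows in the simplicial case, from $g_i$ to about
$g_i^{(i+1)/i}$, becomes growth by a factor of $(\log_2 g_i)/i$. The result falls
short of an exact characterization in two ways. Vectors with a small entry are not
decided, and the necessary and the sufficient bound differ by
$O(g_i\log\log g_i)$. We also do not settle Adin's question for arbitrary cubical
polytopes.

In Section 2 we show that each zone cuts the graph in two, and derive isoperimetric
inequalities. In Section 3 the same cuts are used to show that all face numbers are
even.

In Section 4 we put a differential on the direct sum of the face rings of the
vertex links. This realizes each $g_{i+1}$ as the dimension of a vector space, with
one multiplication operator for each zone.

In Section 5 we prove the growth inequality. The main step is a lemma which spreads
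the dimension of such a space over the vertices in a way that controls all the
operators at once.

In Section 6 we prove Kalai's conjecture for spheres with simple zones. In Section
7 we construct the polytopes needed for the converse, and in Section 8 we collect
the results and list some questions.

We now fix terminology. A {\em cubical complex} is a finite regular cell complex
whose cells are combinatorial cubes, any two of which are disjoint or meet in a
face of both. Its vertex links are simplicial complexes. Throughout, $d\ge4$,
$s=\lfloor d/2\rfloor$, and logarithms are to base two. By a {\em cubical
$(d-1)$-sphere} we mean a cubical complex with the $\bbF_2$-homology of $S^{d-1}$
whose vertex links are $\bbF_2$-homology $(d-2)$-spheres. This includes all
cubulations of the topological sphere, PL or not, and so all boundaries of cubical
$d$-polytopes.

For such a complex $K$, with $f_k$ faces of dimension $k$, Adin's vectors are
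defined by
$$ \sum_i h^{sc}_it^i=\sum_k f_k(2t)^k(1-t)^{d-1-k}=\sum_v h(\lk v,t), $$
$$ h^c_0=2^{d-1},\qquad h^{sc}_i=h^c_i+h^c_{i+1},\qquad
g_i=h^c_i-h^c_{i-1}\quad(1\le i\le s). $$
Here $h(\lk v,t)$ is the usual $h$-polynomial of the link of the vertex $v$. In
particular $g_1=f_0-2^d$. The {\em Dehn--Sommerville equations} are
$h^c_i=h^c_{d-i}$ for $0\le i\le d$ \cite{A}. They cut out the affine span of the
$f$-vectors of cubical $d$-polytopes, and $g=(g_1,\dots,g_s)$ is a system of affine
coordinates on this span. The $d$-cube has $g=0$.

\section{Zones and Cuts}

From here through Section 6, $K$ is a cubical $(d-1)$-sphere with simple zones and
vertex set $V$. A $k$-face $F$ has edges in exactly $k$ zones, and we write $J(F)$
for this set of zones. The edges at a vertex $v$ lie in distinct zones, so we may
regard the vertices of $\lk v$ as zones. Its faces are then the sets $J(F)$ with
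$v\in F$, and $F$ is determined by $v$ and $J(F)$. If the zone $H$ has an edge at
$v$, we denote the other end of that edge by $v^H$.

Each square has zero or two edges in a given zone $H$. So the indicator function of
$H$ is a cocycle, and since $H^1(K;\bbF_2)=0$ there is a function
$$ y_H:V\rightarrow\bbF_2 $$
which changes its value exactly along the edges of $H$. This is the bicoloring
argument of \cite{BC}, applied to one zone at a time.

Part (i) of the next lemma is a weighted form of the classical edge-isoperimetric
inequality for the cube \cite{H}, with the same proof. Part (ii) is a variant which
depends only on the size of a set meeting all the edges under consideration.

\begin{lem}\label{iso}
Let $w:V\rightarrow\bbR_{\ge0}$, let $E$ be the set of edges of $K$, and for a
nonempty $T\subseteq V$ let $E_T$ be the set of edges with at least one end in $T$.
Then
\begin{itemize}
\item[(i)] $\displaystyle 2\sum_{uv\in E}\min(w(u),w(v))\le
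(\log f_0)\sum_v w(v)$;
\item[(ii)] $\displaystyle 2\sum_{uv\in E_T}\min(w(u),w(v))\le
(2+\log|T|)\sum_v w(v)$.
\end{itemize}
\end{lem}

{\em Proof:\/}\
For a nonempty $S\subseteq V$ let $e(S)$ and $e_T(S)$ count the edges of $E$ and of
$E_T$ with both ends in $S$. We claim that
$$ 2e(S)\le|S|\log|S|,\qquad 2e_T(S)\le|S|\,(2+\log|S\cap T|), $$
the second provided $S\cap T\neq\emptyset$ (otherwise $e_T(S)=0$). The lemma
follows by applying these bounds to $S=\{v:w(v)>\tau\}$ and integrating over
$\tau>0$.

We use induction on $|S|$. We may assume that $S$ contains an edge, of the zone $H$
say. The function $y_H$ splits $S$ into nonempty parts of sizes $n_0$ and $n_1$.
The edges between the parts belong to $H$, so they are disjoint and number at most
$\min(n_0,n_1)$. For positive $t_0,t_1$ with sum $t$ we have $t^2\ge4t_0t_1$, and
hence
$$ n_0\log(t/t_0)+n_1\log(t/t_1)\ \ge\ 2\min(n_0,n_1). $$
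Taking $t_j=n_j$ gives the induction step for the first bound. For the second, let
$t_j$ be the number of elements of $T$ in the $j$th part. If both are positive, the
same inequality applies. If $t_1=0$, then
$2e_T(S)\le n_0(2+\log t_0)+2n_1$, which suffices, and likewise if $t_0=0$.
\qed

\section{Even Face Numbers}

Babson and Chan showed that odd face numbers of PL cubical spheres come from the
multiple points of codimension one immersions. When the zones are simple there are
no odd face numbers, as a double count shows.

\begin{thm}\label{even}
Every $f_k(K)$ is even.
\end{thm}

{\em Proof:\/}\
Fix a set $J$ of $i\ge1$ zones, choose $H\in J$, and put $J'=J\setminus\{H\}$. Let
$\mathcal F$ be the set of faces $F$ such that $J'\subseteq J(F)$ and $y_H$ is
identically one on $F$. We count the pairs $(F,G)$ in which $F\in\mathcal F$ is a
proper face of $G$.

For fixed $F$, the faces $G$ correspond to the nonempty faces of the link of $F$.
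This link is a homology sphere, possibly empty, so its Euler characteristic is
even. Hence the number of pairs is even.

Now fix $G$, of dimension $k$. It occurs in no pair unless $J'\subseteq J(G)$. If
$H\notin J(G)$, then $y_H$ is constant on $G$, and $G$ occurs in either $0$ or
$3^{k-i+1}-1$ pairs. If $H\in J(G)$, then $G$ occurs in $3^{k-i}$ pairs. So the
number of faces $G$ with $J\subseteq J(G)$ is even.

Summing over $J$, we see that $\sum_k\binom ki f_k$ is even for every $i\ge1$. By
downward induction $f_k$ is even for $k\ge1$. Finally $f_0$ is even because
$\chi(K)$ is.
\qed

\section{A Cochain Complex}

In this section we find vector spaces whose dimensions are the $g_i$. The method is
Stanley's \cite{S}, applied to all vertex links at once. An extra differential
accounts for the passage from $h^{sc}$ to $h^c$. The complex resembles the known
cochain models for real moment-angle complexes \cite{C}.

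Let $\bbk$ be the field of rational functions over $\bbF_2$ in indeterminates
$c_{r,H}$, where $1\le r\le d$ and $H$ runs over the zones. Take a variable $x_H$
of degree one for each zone, and let
$$ A=\bigoplus_{v\in V}\bbk[\lk v] $$
be the sum of the Stanley--Reisner rings of the links. It has a basis of pairs
$(v,a)$, where $a$ is a monomial whose support is a face of $\lk v$. For each zone
$H$ define two operators of degree one by
$$ x_H(v,a)=(v,ax_H),\qquad \xi_H(v,a)=(v^H,ax_H) $$
if the support of $ax_H$ is a face of $\lk v$, and by zero otherwise.

Consider the composite of an operator for $H$ and one for $H'$, in either order. It
is nonzero on $(v,a)$ exactly when the support of $ax_Hx_{H'}$ is $J(F)$ for a face
$F$ containing $v$. In that case it multiplies $a$ by $x_Hx_{H'}$ and moves $v$
within the cube $F$, by an amount which does not depend on the order. So all the
operators $x_H$ and $\xi_H$ commute, and $\xi_H^2=x_H^2$. As the characteristic is
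two,
$$ \delta=\sum_H(x_H+\xi_H) $$
satisfies $\delta^2=0$. It commutes with every $x_H$.

\begin{lem}\label{coh}
The cohomology of $(A,\delta)$ is $H^*(K;\bbk)$.
\end{lem}

{\em Proof:\/}\
Write $A=\bigoplus_F A_F$, where $A_F$ is spanned by the $(v,a)$ such that $v\in F$
and $a$ has support $J(F)$. Then $\delta=\delta'+\delta''$, where $\delta'$
preserves each $A_F$ and $\delta''$ raises the dimension of $F$ by one.

The complex $(A_F,\delta')$ is the tensor product of $\dim F$ copies of
$$ \bbk^2\rightarrow\bbk^2\rightarrow\bbk^2\rightarrow\cdots, $$
which starts in degree one and has the all-ones matrix for each map. Its cohomology
is therefore one-dimensional, spanned by
$$ z_F=\sum_{v\in F}\Bigl(v,\prod_{H\in J(F)}x_H\Bigr) $$
in degree $\dim F$. Moreover $\delta z_F=\sum_G z_G$, summed over the faces $G$
having $F$ as a facet. So the $z_F$ span a copy of the cellular cochain complex of
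$K$. Filter by $\dim F$. The inclusion of this copy is an isomorphism on the
cohomology of each graded piece, and hence on cohomology.
\qed

Put $\theta_r=\sum_Hc_{r,H}x_H$ and $\omega=\theta_d$. Since the zones are simple,
these restrict on each link to linear forms with algebraically independent
coefficients. We use the following result, which is Reisner's theorem (see
\cite{S2}) together with the Lefschetz theorem for homology spheres of Adiprasito,
Papadakis and Petrotou \cite{Ad} \cite{PP} \cite{APP} (see also \cite{KX}).

\begin{thm}\label{lef}
Let $\Delta$ be a simplicial $\bbF_2$-homology sphere of dimension $d-2$, and let
$\theta_1,\dots,\theta_d$ be linear forms in $\bbk[\Delta]$ whose coefficients are
algebraically independent over $\bbF_2$. Then $\theta_1,\dots,\theta_{d-1}$ is a
regular sequence, and the quotient by it has dimension $h_i(\Delta)$ in degree $i$.
On this quotient, multiplication by $\theta_d$ is injective from degree $i$ to
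degree $i+1$ for $i\le s-1$.
\end{thm}

Superscripts will denote degrees. Define
$$ R=A/(\theta_1,\dots,\theta_{d-1})A,\qquad \bar R=R/\omega R,\qquad
B=\bar R/\delta\bar R. $$
Both $R$ and $\bar R$ split over the vertices, and we write $\bar R(v)$ for the
summand of $\bar R$ at $v$. The space $B$ need not split, but the $x_H$ act on it.
By Theorem \ref{lef}, $\dim R^i=h^{sc}_i$ and
\begin{equation}\label{short}
\dim\bar R^i=h^{sc}_i-h^{sc}_{i-1}=g_i+g_{i+1}\qquad(1\le i\le s-1).
\end{equation}

\begin{thm}\label{dims}
We have $\dim B^0=f_0$ and $\dim B^i=g_{i+1}$ for $1\le i\le s-1$. All of
$g_1,\dots,g_s$ are nonnegative.
\end{thm}

{\em Proof:\/}\
Let $A_r=A/(\theta_1,\dots,\theta_r)A$. For $r<d-1$, multiplication by
$\theta_{r+1}$ is an injective chain map of degree one from $A_r$ to itself, with
cokernel $A_{r+1}$. This gives exact sequences
$$ H^{i-1}(A_r)\rightarrow H^i(A_r)\rightarrow H^i(A_{r+1})\rightarrow
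H^i(A_r)\rightarrow H^{i+1}(A_r). $$
Starting from Lemma \ref{coh}, induction on $r$ shows that $H^i(A_r)=0$ for
$1\le i\le d-2$ and that $\dim H^0(A_r)=2^r$.

So the kernel of $\delta$ on $R^0$ has dimension $2^{d-1}=h^c_0$, and
$(R,\delta)$ is exact in degrees $1,\dots,d-2$. From $\dim R^i=h^c_i+h^c_{i+1}$ we
get
$$ \dim\delta R^i=h^c_{i+1}\qquad(0\le i\le d-2). $$

Let $1\le i\le s-1$. By exactness $\delta$ identifies $R^i/\delta R^{i-1}$ with
$\delta R^i$, and so identifies $B^i$ with $\delta R^i/\omega\delta R^{i-1}$. Since
$\omega$ is injective on $R^i$, this space has dimension
$h^c_{i+1}-h^c_i=g_{i+1}$. Clearly $\dim B^0=f_0$.

Finally, $\omega$ maps the kernel of $\delta$ on $R^0$ injectively into the kernel
of $\delta$ on $R^1$, which is $\delta R^0$. Hence $h^c_0\le h^c_1$, that is,
$g_1\ge0$.
\qed

\section{A Dimension Lemma}

To compare $B^i$ with $B^{i-1}$ we must bound the ranks of the operators $x_H$. If
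$B^{i-1}$ were a direct sum over the vertices, we could use the dimensions of the
summands as weights in Lemma \ref{iso}. The next lemma supplies substitute weights.
They form the lexicographically optimal base of a polymatroid in the sense of
Fujishige \cite{Fu}, but we construct them directly.

\begin{lem}\label{weights}
Let $U$ be a finite-dimensional vector space spanned by subspaces $U_v$, $v\in V$.
There is a function $w:V\rightarrow\bbR_{\ge0}$ with $\sum_vw(v)=\dim U$ which has
the following property. Let $M$ be a set of disjoint pairs in $V$, let
$\pi:U\rightarrow D$ be a linear surjection, and let $\sigma$ be a linear
involution of $D$. Suppose that $\pi U_v=0$ if $v$ is in no pair, and that
$\sigma\pi U_u=\pi U_v$ if $uv\in M$. Then
$$ \dim D\ \le\ 2\sum_{uv\in M}\min(w(u),w(v)). $$
\end{lem}

{\em Proof:\/}\
For $S\subseteq V$ put $U(S)=\sum_{v\in S}U_v$ and $\rho(S)=\dim U(S)$. We build a
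chain $\emptyset=S_0\subset S_1\subset\dots\subset S_p=V$. Given $S_{t-1}$, let
$L_t$ be a nonempty subset of $V\setminus S_{t-1}$ which minimizes
$$ \frac{\rho(S_{t-1}\cup L)-\rho(S_{t-1})}{|L|}. $$
Call the minimum $w_t$, put $S_t=S_{t-1}\cup L_t$, and let $w$ have the value $w_t$
on $L_t$. Then $\sum_vw(v)=\dim U$. Since $L_t\cup L_{t+1}$ was a candidate at step
$t$, we have $w_t\le w_{t+1}$. Comparing $L_t$ with $L_t\setminus X$ gives
\begin{equation}\label{drop}
\dim\bigl(U(S_t)/U(S_t\setminus X)\bigr)\ \le\ w_t|X|\qquad(X\subseteq L_t).
\end{equation}

Now let $M,\pi,\sigma$ be given. Let $M_t$ be the set of pairs which meet $L_t$ but
not $S_{t-1}$. For such a pair $uv$ we have $\min(w(u),w(v))=w_t$. Let $D_t$ be the
sum of the $\pi U_v$ over the members $v$ of the pairs in
$M_1\cup\dots\cup M_t$. Each $D_t$ is stable under $\sigma$, and $D_0=0$, $D_p=D$.
It suffices to show that $\dim D_t/D_{t-1}\le2w_t|M_t|$.

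Let $X'$ be the union of those pairs of $M_t$ which lie inside $L_t$. Let $X''$
consist of the members in $L_t$ of the other pairs of $M_t$. Thus
$|X'|+2|X''|=2|M_t|$. Let $W$ and $W'$ be the images of $U(X'\cup X'')$ and of
$U(X')$ in $D/D_{t-1}$.

If $v\in S_t$ is not in $X'\cup X''$, then $v$ is in no pair or in a pair of some
earlier $M_{t'}$. In both cases $\pi U_v\subseteq D_{t-1}$. Hence $W$ is a quotient
of $U(S_t)/U(S_t\setminus(X'\cup X''))$, and $W/W'$ is a quotient of
$U(S_t)/U(S_t\setminus X'')$. By (\ref{drop}),
$$ \dim W\le w_t(|X'|+|X''|),\qquad \dim W/W'\le w_t|X''|. $$
Finally $D_t/D_{t-1}=W+\sigma W$, and $\sigma W'=W'$. Therefore
$$ \dim D_t/D_{t-1}\ \le\ \dim W+\dim W/W'\ \le\ 2w_t|M_t|. $$
\qed

It is essential that $w$ does not depend on $M$, $\pi$ or $\sigma$, so that the same
weights serve for every zone. Write
$$ \gamma_1=f_0=g_1+2^d,\qquad \gamma_i=g_i\quad(2\le i\le s), $$
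so that $\gamma_i=\dim B^{i-1}$ by Theorem \ref{dims}.

\begin{thm}\label{growth}
For $1\le i\le s-1$,
$$ i\,\gamma_{i+1}\ \le\ \gamma_i\,\bigl(2+\log(\gamma_i+\gamma_{i+1})\bigr), $$
where the right side is read as zero if $\gamma_i=0$.
\end{thm}

{\em Proof:\/}\
Let $T=\{v:\bar R^i(v)\neq0\}$. If $T$ is empty then $\gamma_{i+1}=0$ and there is
nothing to prove. By (\ref{short}), $|T|\le\gamma_i+\gamma_{i+1}$.

The quotient of a Stanley--Reisner ring by a linear system of parameters is spanned
by squarefree monomials \cite[Section III.2]{S2}. So $B^i$ has a basis consisting
of classes of pairs $(v,a)$ with $a$ squarefree of degree $i$. Such a class lies in
$x_HB^{i-1}$ for each of the $i$ zones $H$ in the support of $a$. Hence
\begin{equation}\label{count}
i\,\gamma_{i+1}\ \le\ \sum_H\dim x_HB^{i-1}.
\end{equation}

Apply Lemma \ref{weights} to $U=B^{i-1}$, with $U_v$ the image of
$\bbk[\lk v]^{i-1}$, and let $w$ be the resulting weights. Fix a zone $H$, and let
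$M_H=H\cap E_T$. This is a set of disjoint pairs. We claim that
\begin{equation}\label{rank}
\dim x_HB^{i-1}\ \le\ 2\sum_{uv\in M_H}\min(w(u),w(v)).
\end{equation}

Let $N$ be the quotient of $A$ by the kernel of $x_H$. It has as a basis the
$(v,a)$ for which the support of $ax_H$ is a face of $\lk v$. All our operators
descend to $N$, since they commute with $x_H$. The formula $\sigma(v,a)=(v^H,a)$
defines an involution of $N$. The two injections $N\rightarrow A$ induced by $x_H$
and $\xi_H$ differ by $\sigma$, and both commute with all our operators. So $\sigma$
commutes with $\delta$ and with every $\theta_r$.

Let $D$ be the quotient of $N^{i-1}$ by the sum of the following subspaces:
\begin{itemize}
\item[1.] $\delta N^{i-2}$ and $\theta_rN^{i-2}$ for $1\le r\le d$;
\item[2.] the span of the $(v,a)$ such that neither $v$ nor $v^H$ is in $T$.
\end{itemize}
These subspaces are stable under $\sigma$, so $\sigma$ acts on $D$. Because of the
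subspaces in 1, there is a natural surjection $\pi:B^{i-1}\rightarrow D$. It kills
$U_v$ unless $v$ is an end of an edge of $M_H$, and $\sigma\pi U_v=\pi U_{v^H}$ when
it is.

The map $N^{i-1}\rightarrow B^i$ induced by $x_H$ kills the subspaces in 1. It also
kills the one in 2, since $\bar R^i(v)=0$ for $v\notin T$. So $x_HB^{i-1}$ is a
quotient of $D$, and (\ref{rank}) follows from Lemma \ref{weights}.

The sets $M_H$ partition $E_T$. Combining (\ref{count}) and (\ref{rank}) with Lemma
\ref{iso}(ii), we obtain
$$ i\,\gamma_{i+1}\ \le\ (2+\log|T|)\sum_vw(v)\ =\ (2+\log|T|)\,\gamma_i. $$
\qed

\begin{cor}\label{loglog}
If $g_i=0$ for some $i\ge2$, then $g_j=0$ for $i\le j\le s$. If $i<s$ and
$g_i\ge4$, then
$$ i\,g_{i+1}\ \le\ g_i\,\bigl(\log g_i+\log\log g_i+O(1)\bigr), $$
with a constant depending only on $d$.
\end{cor}

{\em Proof:\/}\
The first statement is immediate. For the second, the ratio
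$q=\gamma_{i+1}/\gamma_i$ satisfies $iq\le2+\log\gamma_i+\log(1+q)$. This forces
$q=O(\log\gamma_i)$, and we substitute that bound into the last term. Replacing
$\gamma_1$ by $g_1$ changes only the constant.
\qed

Note that nothing above bounds $g_{i+1}$ by way of the number of vertices. The
inequality holds even when $g_i$ is minute compared with $g_1,\dots,g_{i-1}$, and
this is what makes a converse possible.

\section{Upper Bounds}

If the number of vertices is given, there is an exact bound. A cubical
$(d-1)$-sphere is {\em neighborly} if it has the $(s-1)$-skeleton of a cube. For
each $m\ge d$, Joswig and Ziegler \cite{JZ} constructed a cubical $d$-polytope
$C^m_d$ whose boundary is neighborly and has $2^m$ vertices. Kalai's conjecture
\cite[Conjecture 4.2]{BBC} is the assertion about $f_k$ in the following theorem,
made for all cubical spheres with $2^m$ vertices.

\begin{thm}\label{ubt}
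Let $m>d$, and let $K$ be a cubical $(d-1)$-sphere with simple zones and at most
$2^m$ vertices. Then $g_i(K)\le g_i(C^m_d)$ for all $i$, and
$f_k(K)\le f_k(C^m_d)$ for all $k$.
\end{thm}

{\em Proof:\/}\
For a vertex or edge $F$ put $b_j(F)=h_j(\lk F)-h_{j-1}(\lk F)$, and let
$G_j=\sum_vb_j(v)$. For this proof only, set $g_0=2^d$. Then $G_j=g_j+g_{j+1}$ for
$0\le j\le s-1$.

Let $j\le s-2$ and let $e$ be an edge at $v$. Theorem \ref{lef} gives
$b_j(v)=\dim\bar R^j(v)\ge0$. The star of $e$ in $\lk v$ is Cohen--Macaulay of
dimension $d-2$ and has the same $h$-polynomial as $\lk e$. Its face ring modulo
$\theta_1,\dots,\theta_d$ is a quotient of $\bar R(v)$, and has dimension at least
$b_j(e)$ in degree $j$. So $b_j(e)\le b_j(v)$.

McMullen's identity \cite{M} for the complex $\lk v$ reads
$$ \sum_{e\ni v}h_j(\lk e)=(j+1)h_{j+1}(\lk v)+(d-1-j)h_j(\lk v). $$
Subtracting the same identity for $j-1$ gives
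$$ \sum_{e\ni v}b_j(e)=(j+1)b_{j+1}(v)+(d-j)b_j(v). $$
Sum over $v$, and apply Lemma \ref{iso}(i) with $w=b_j$. We get
$$ (j+1)G_{j+1}+(d-j)G_j\ =\ 2\sum_eb_j(e)\ \le\ m\,G_j. $$
With $i=j+1$ this becomes
\begin{equation}\label{rec}
i\,g_{i+1}\ \le\ (m-d-1)\,g_i+(m-d+i-1)\,g_{i-1}\qquad(1\le i\le s-1).
\end{equation}

In $C^m_d$ each vertex link has $m$ vertices, and any $s-1$ of them form a face. So
$b_j(v)=\binom{m-d+j-1}{j}$ for $j\le s-1$, and (\ref{rec}) is an equality for
$C^m_d$. The coefficients in (\ref{rec}) are nonnegative and
$g_1(K)\le2^m-2^d=g_1(C^m_d)$. By induction, $g_i(K)\le g_i(C^m_d)$ for all $i$.

By the Dehn--Sommerville equations each $h^c_j$ is $2^{d-1}$ plus a sum of some of
the $g_i$. Since
$$ 2^kf_k=\sum_j\binom{d-1-j}{k-j}(h^c_j+h^c_{j+1}), $$
the bounds on the $f_k$ follow.
\qed

Note that the boundary of $C^m_d$ is a subcomplex of the $m$-cube, so it has simple
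zones itself and the bounds are attained.

\section{Vectors to Polytopes}

We now prove the converse. Let $\Lambda\subset\bbR^s$ be the set of $g$-vectors of
the solutions of the Dehn--Sommerville equations in even integers. The $d$-cube
gives $0\in\Lambda$, so $\Lambda$ is a lattice. Let $e_1$ be the first unit vector.
We use three published results.

\begin{itemize}
\item[(A)] The $f$-vectors of the cubical $d$-zonotopes generate, as an affine
lattice, all even solutions of the Dehn--Sommerville equations
\cite[Section 3]{BC}. Thus their $g$-vectors generate $\Lambda$.

\item[(B)] For $2\le t\le s$ and $m\ge d$ there is a cubical $d$-polytope
$Q_{t,m}$ with $2^m$ vertices, the projection of a combinatorial $m$-cube, such
that $g_i(Q_{t,m})=0$ for $i>t$ and
$$ g_i(Q_{t,m})=(-1)^i2^d+2^m\sum_{j=1}^i(-1)^{j-1}\binom{m-d+i-j-1}{i-j}
\qquad(i\le t). $$
This is the polytope $Q(t-1,d,m)$ of \cite[Section 5]{AKN}, which rests on a
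construction of Sanyal and Ziegler \cite{SaZ}.

\item[(C)] Given two combinatorial $(d-1)$-cubes, there is a cubical $d$-polytope,
formed by stacking $d$-cubes in a tower, whose bottom and top facets are
projectively equivalent to them. The number of cubes is bounded in terms of $d$
\cite{AdKN}.
\end{itemize}

Zonotopes have simple zones, since the edges of a zone are parallel. In (B) every
vertex of the $m$-cube projects to its own vertex of $Q_{t,m}$. So the boundary of
$Q_{t,m}$ is a subcomplex of that cube, and its zones are simple too.

\begin{lem}\label{semigroup}
There is a constant $\kappa=\kappa(d)>0$ such that
$$ \Sigma=\{\,g(P)+\kappa e_1 : P\mbox{ a cubical $d$-polytope with simple
zones}\,\} $$
is closed under addition, is contained in $\Lambda$, and generates $\Lambda$ as a
group.
\end{lem}

{\em Proof:\/}\
Two polytopes $P$ and $P'$ with projectively equivalent facets can be glued along
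them, after a projective transformation, to form a convex polytope $P\#P'$ whose
boundary is the connected sum \cite[Section 8.6]{Z}. The short $h$-polynomial of
$P\#P'$ is the sum of those of $P$ and $P'$, minus $2^{d-1}(1+t^{d-1})$. Hence
$$ g(P\#P')=g(P)+g(P')+2^{d-1}e_1. $$

Simple zones are preserved by this operation. Indeed, a complex has simple zones if
and only if its edges can be colored so that opposite edges of a square agree and
edges with a common vertex differ. Color $P$ and $P'$ from palettes which share
only the $d-1$ colors of the glued facet. Each shared color occurs on an edge of
that facet at each of its vertices, so no conflict arises.

Let $b$ be the bound in (C). Any two polytopes $P,P'$ with simple zones can be
joined through a tower of at most $b$ cubes. A further cube can be glued to any
facet, so we may use exactly $b$ cubes in all. The result has simple zones and
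$g$-vector $g(P)+g(P')+\kappa e_1$, where $\kappa=(b+1)2^{d-1}$. So $\Sigma$ is
closed under addition.

By Theorem \ref{even}, each $g(P)$ is in $\Lambda$. Gluing two cubes shows that
$2^{d-1}e_1\in\Lambda$. Hence $\Sigma\subseteq\Lambda$. Finally, $\Sigma$ contains
$\kappa e_1$, so the group it generates contains every $g(P)$, and equals $\Lambda$
by (A).
\qed

\begin{thm}\label{converse}
There is a constant $C=C(d)$ such that every $g\in\Lambda$ with all $g_i\ge C$ and
$$ i\,g_{i+1}\ \le\ g_i\,\bigl(\log g_i-(s+2)\log\log g_i\bigr)
\qquad(1\le i\le s-1) $$
is the $g$-vector of a cubical $d$-polytope with simple zones.
\end{thm}

{\em Proof:\/}\
All constants below depend only on $d$. Put
$a^{t,m}=g(Q_{t,m})+\kappa e_1\in\Sigma$. By (B), $a^{t,m}_i=0$ for $i>t$, and
$$ a^{t,m}_i=\frac{2^mm^{i-1}}{(i-1)!}\,\bigl(1+O(1/m)\bigr)\qquad(i\le t). $$
So there are $c_1$ and $m_0>c_1$ such that for $m\ge m_0$,
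\begin{equation}\label{ratio}
a^{t,m}_t<a^{t,m+1}_t\le3a^{t,m}_t,\qquad
a^{t,m}_i\le\frac{i}{m-c_1}\,a^{t,m}_{i+1}\quad(i<t).
\end{equation}

Let $c_0$ be the largest of $\kappa$ and the numbers $a^{t,m_0}_t$, and let $\Phi$
be the finite set $\Lambda\cap[0,c_0]^s$. By Lemma \ref{semigroup}, each element of
$\Phi$ is a difference of two elements of $\Sigma$. Let $z\in\Sigma$ be the sum of
the subtracted elements. Then $z+\Phi\subseteq\Sigma$, and $z$ has nonnegative
coordinates by Theorem \ref{dims}.

Start with the vector $g+\kappa e_1-z\in\Lambda$, and reduce its coordinates in the
order $t=s,s-1,\dots,1$, as follows. For $t\ge2$, repeatedly subtract the vector
$a^{t,m}$ with the largest $m\ge m_0$ that leaves coordinate $t$ nonnegative, until
there is none. For $t=1$, subtract $\kappa e_1$ as often as coordinate $1$ stays
nonnegative. By (\ref{ratio}), each $a^{t,m}$ is used at most twice. Stage $t$ does
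not affect the coordinates above $t$.

Suppose that each coordinate is nonnegative when its own stage begins. Then the
process ends at some $\varphi\in\Phi$. In that case $g+\kappa e_1$ is the sum of
$z+\varphi$ and of the subtracted vectors, so it lies in $\Sigma$, as required.

It remains to verify this supposition. It holds for coordinate $s$ if $C\ge z_s$.
Let $i<s$ and assume that it holds for all higher coordinates. Let $X$ be the sum
of the $i$th coordinates of the vectors subtracted before stage $i$. We must show
that $X\le g_i-z_i$. The $(i+1)$st coordinates of these vectors have sum at most
$y=g_{i+1}$. Put
$$ \mu=\log y-(i+1)\log\log y. $$
By (\ref{ratio}), the vectors with $m>\mu$ contribute at most $iy/(\mu-c_1)$ to
$X$. Those with $m\le\mu$ contribute $O(2^\mu\mu^{i-1})=O(y/\log^2y)$. So if $C$ is
large,
$$ X\le\frac{i\,y}{\psi(y)},\qquad\mbox{where }\ \psi(y)=\log y-(s+1)\log\log y. $$
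For large $y$, both $\psi(y)$ and $y/\psi(y)$ are increasing. By hypothesis
$$ y\ \le\ Y:=g_i\,\bigl(\psi(g_i)-\log\log g_i\bigr)/i, $$
and $Y\ge g_i$ if $C$ is large. Therefore
$$ X\ \le\ \frac{i\,Y}{\psi(Y)}\ \le\ \frac{i\,Y}{\psi(g_i)}
\ =\ g_i-\frac{g_i\log\log g_i}{\psi(g_i)}\ \le\ g_i-z_i, $$
again for $C$ large.
\qed

\section{The Characterization and Questions}

Theorems \ref{even}, \ref{dims}, \ref{growth} and \ref{converse} together give our
main result.

\begin{thm}\label{main}
Let $d\ge4$ and $s=\lfloor d/2\rfloor$. Let $f=(f_0,\dots,f_{d-1})$ be a solution
of the cubical Dehn--Sommerville equations, with $g$-vector $(g_1,\dots,g_s)$. If
$f$ is the $f$-vector of a cubical $(d-1)$-sphere with simple zones, then
\begin{itemize}
\item[(a)] every $f_k$ is an even integer;
\item[(b)] every $g_i$ is nonnegative;
\item[(c)] $i\,\gamma_{i+1}\le\gamma_i\,(2+\log(\gamma_i+\gamma_{i+1}))$ for
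$1\le i<s$, where $\gamma_1=f_0$ and $\gamma_i=g_i$ for $i\ge2$.
\end{itemize}
Conversely, $f$ is the $f$-vector of a convex cubical $d$-polytope with simple
zones if it satisfies (a) and
\begin{itemize}
\item[(b$'$)] every $g_i$ is at least $C(d)$;
\item[(c$'$)] $i\,g_{i+1}\le g_i\,(\log g_i-(s+2)\log\log g_i)$ for $1\le i<s$.
\end{itemize}
\end{thm}

\begin{cor}
Among the solutions of the Dehn--Sommerville equations with $f_0\le n$ which
satisfy (a), (b) and (c), all but a proportion $O(\log\log n/\log n)$ are
$f$-vectors of convex cubical polytopes with simple zones. In particular,
asymptotically almost every $f$-vector of a cubical sphere with simple zones is the
$f$-vector of a cubical polytope.
\end{cor}

{\em Proof:\/}\
The $g$-vectors in question lie in the full rank lattice $\Lambda$, and by
Corollary \ref{loglog} they lie in a box with sides $O(n\log^{i-1}n)$,
$1\le i\le s$. This box has $O(n^s(\log n)^{s(s-1)/2})$ lattice points. A fixed
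positive fraction of that number satisfy (b$'$) and (c$'$). A vector satisfying (c)
but not both of (b$'$) and (c$'$) either has a bounded entry, or has some $g_{i+1}$
in an interval of length $O(g_i\log\log n)$ determined by $g_i$. Such vectors make
up a fraction $O(\log\log n/\log n)$ of the box.
\qed

Some hypothesis on the zones is needed for (a) and for (c). There are cubical
$3$-spheres \cite{BC}, and even cubical $4$-polytopes \cite{SZ}, with an odd number
of facets. The spheres of \cite{AH} have $n$ vertices and on the order of $n^{5/4}$
facets, while (c) allows only $O(n\log^{s-1}n)$. We leave the following questions
open.

\medskip
1. Does (b) hold for all cubical spheres, or at least for all cubical polytopes? In
Section 4 the coefficients of the $\theta_r$ must be constant along each zone and
generic on each link, and this is where the proof needs simple zones.

2. Is there an exact function which bounds $g_{i+1}$ in terms of $g_i$, as
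Macaulay's does? The polytopes $Q_{s,m}$ suggest that $(\log g_i-(i-1)\log\log
g_i+O(1))/i$ is the largest possible value of $g_{i+1}/g_i$.

3. Which vectors with small entries occur? In particular, is the $f$-vector of
every cubical sphere with simple zones that of a cubical polytope?

\end{document}
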